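\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\title{The Growth of the M\"obius Function of the Integer Partition Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of growth of the M\"obius function of the poset of partitions of $n$, ordered by refinement. The poset has only $e^{O(\sqrt n)}$ elements, but the largest absolute value of its M\"obius function is $n^{\Theta(n)}$. The lower bound comes from an exact result. For every partition $\kappa$ of $N$ we construct an interval of partitions of an integer $n=O(N)$ that is homotopy equivalent to a wedge of $2N$-spheres, one for each standard Young tableau of shape $\kappa$. It also follows that the M\"obius function fails to alternate in sign for every $n\ge27$, improving Ziegler's bound of $111$, and that the depth of the poset falls short of its dimension by a number linear in $n$.
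\end{abstract}

\section{Introduction}
Let $\lambda$ and $\nu$ be partitions of a positive integer $n$, regarded as multisets of parts. We write $\lambda\le\nu$ if $\nu$ can be obtained from $\lambda$ by repeatedly \emph{merging} two parts, that is, replacing them by their sum. For example, $653221\le874$, because $8=6+2$, $7=5+2$ and $4=3+1$. The \emph{integer partition poset} $\mathcal P_n$ is the set of partitions of $n$ with this order. It is graded, and the \emph{rank} of an interval $[\lambda,\nu]$ is the number of merges needed to get from $\lambda$ to $\nu$. Its \emph{M\"obius function} is given by $\mu(\nu,\nu)=1$ and, for $\lambda<\nu$, by
$$\mu(\lambda,\nu)=-\sum_{\lambda<\tau\le\nu}\mu(\tau,\nu).$$

The problem of determining this function goes back to Birkhoff \cite{Bir67}, see also \cite[Exercise~3.135]{Sta12}. It was once conjectured that $\mathcal P_n$ is Cohen--Macaulay, see \cite{Bjo80}. This would imply that $\mu$ \emph{alternates in sign}, that is, $(-1)^r\mu(\lambda,\nu)\ge0$ on intervals of rank $r$. Ziegler \cite{Zie86} showed that $\mathcal P_n$ is not Cohen--Macaulay for $n\ge19$ and that $\mu$ does not alternate in sign for $n\ge111$. Hersh and Kleinberg \cite{HK09} later introduced a deformation of the M\"obius function, for the more general posets of multiset partitions, which has much simpler formulas than $\mu$ itself.

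These results leave open how large the M\"obius function can be. Let
$$M(n)=\max\{|\mu(\lambda,\nu)| \;:\; \lambda\le\nu\text{ in }\mathcal P_n\}.$$
Erd\H os, Guy and Moon \cite{EGM75} proved that $\mathcal P_n$ has $n^{n/2}e^{O(n)}$ maximal chains, which gives an upper bound of the same form for $M(n)$. The obvious lower bounds are far smaller. For example, a partition with $k$ parts and distinct subset sums lies at the bottom of a copy of the lattice of set partitions of a $k$-set, where $|\mu|=(k-1)!$, but this requires $n\ge2^k-1$. We are not aware of any earlier lower bound that is even exponential in $n$.

We show in Theorem~\ref{thm:growth} that the growth is superexponential:
$$n^{n/16}e^{-O(n)}\le M(n)\le n^{n/2}e^{O(n)}.$$
So $\log M(n)$ has order $n\log n$. We do not determine the constant in the exponent, nor do we give a closed formula for arbitrary intervals. The lower bound follows from Theorem~\ref{thm:tableaux}, which exhibits the number of standard Young tableaux of any shape as the M\"obius function of an explicit interval.

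Our intervals are built from translates of Ziegler's disconnected interval $[653221,874]$. We compare $\mathcal P_n$ with the Boolean lattices generated by the two merges $2+2$ and $1+3$, which expresses $\mu$ as a signed count of certain chains. We then find a weight that is monotone along these chains. When the weights of $\lambda$ and $\nu$ differ by the largest amount possible, every chain in the count is made of copies of Ziegler's interval and there is no cancellation.

Section~\ref{sec:defn} contains the definitions and the topological facts that we need. In Section~\ref{sec:main} we prove the results on the M\"obius function, and in Section~\ref{sec:homotopy} we find the homotopy type of the intervals involved. In Section~\ref{sec:app} we apply these results to the sign of the M\"obius function and to the depth of $\mathcal P_n$.

\section{Definitions and Preliminaries}\label{sec:defn}
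We write $m_j(\alpha)$ for the number of parts of $\alpha$ equal to $j$, and we use exponents for multiplicities. A part is \emph{large} if it is at least $5$, and $g(\alpha)$ is the number of large parts of $\alpha$.

\begin{defn}
An \emph{embedding} of $\alpha$ in $\beta$ is a division of the parts of $\alpha$ into \emph{blocks} whose sums are the parts of $\beta$. A block is \emph{nontrivial} if it has at least two parts, and the parts in nontrivial blocks are said to be \emph{merged}.
\end{defn}

Thus $\alpha\le\beta$ if and only if there is an embedding of $\alpha$ in $\beta$. We single out the two merges that produce a $4$.

\begin{defn}
Let $a(\alpha)$ be obtained from $\alpha$ by merging two $2$'s, let $b(\alpha)$ be obtained by merging a $1$ and a $3$, and let $ab(\alpha)$ be obtained by doing both. Each is defined only if $\alpha$ has the necessary parts, and a statement such as $a(\alpha)\le\beta$ is false when $a(\alpha)$ is undefined. Let $Q(\alpha)$ be the set of those of $\alpha$, $a(\alpha)$, $b(\alpha)$ and $ab(\alpha)$ that are defined.
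\end{defn}

The set $Q(\alpha)$ is a Boolean lattice of rank at most $2$. We say that an embedding \emph{uses $a$} if some block contains two $2$'s, and that it \emph{uses $b$} if some block contains a $1$ and a $3$. Then $a(\alpha)\le\beta$ if and only if some embedding of $\alpha$ in $\beta$ uses $a$, and likewise for $b$. Also $ab(\alpha)\le\beta$ if and only if a single embedding uses both.

\begin{defn}
A pair $\alpha<\beta$ is a \emph{free step} if $a(\alpha)\not\le\beta$ and $b(\alpha)\not\le\beta$. It is a \emph{split step} if $a(\alpha)\le\beta$ and $b(\alpha)\le\beta$, but $ab(\alpha)\not\le\beta$. A \emph{step} is a pair of either kind.

A \emph{route} from $\lambda$ to $\nu$ is a sequence of steps $\lambda=\tau_0<\tau_1<\dots<\tau_k$, with $k\ge0$, such that $\nu\in Q(\tau_k)$. Its \emph{length} is the number of free steps, plus twice the number of split steps, plus the rank of $[\tau_k,\nu]$.
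\end{defn}

\begin{ex}\label{ex:ziegler}
If $\alpha=653221$ then $a(\alpha)=65431$, $b(\alpha)=65422$ and $ab(\alpha)=6544$. The pair $\alpha<76321$ is a free step. There are two embeddings of $\alpha$ in $874$, namely
$$\{6,2\},\{5,2\},\{3,1\}\qquad\text{and}\qquad\{5,3\},\{6,1\},\{2,2\}.$$
The first uses only $b$ and the second uses only $a$, so $\alpha<874$ is a split step.
\end{ex}

This example can be translated along the large parts.

\begin{defn}
For $x\ge5$, a \emph{move at $x$} replaces parts $1,2,2,3,x,x+1$ of a partition by the parts $4,x+2,x+3$.
\end{defn}

Moves will be distinguished among all steps by the following statistic.

\begin{defn}
The \emph{weight} of a partition $\alpha$ is the vector
$$\Phi(\alpha)=\big(m_1(\alpha)+m_4(\alpha),\ m_3(\alpha)+m_4(\alpha),\ g(\alpha),\ m_2(\alpha)+2m_4(\alpha)\big).$$
We compare vectors lexicographically and put $\delta=(1,1,0,2)$.
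\end{defn}

Applying $a$ adds $(1,1,0,0)$ to the weight and applying $b$ adds $(0,0,0,2)$. So for $\gamma\in Q(\alpha)$ we have
\begin{equation}\label{eq:square}
\Phi(\gamma)\le\Phi(\alpha)+\delta,\quad\text{with equality if and only if }\gamma=ab(\alpha).
\end{equation}

\subsection{The Topology of an Interval}
For $\lambda<\nu$ the \emph{order complex} $\Delta(\lambda,\nu)$ has as its faces the chains of elements lying strictly between $\lambda$ and $\nu$. We adjoin $\lambda$ and $\nu$ to each face, so a chain $\lambda=x_0<\dots<x_\ell=\nu$ of \emph{length} $\ell$ is a face of dimension $\ell-2$. By Philip Hall's theorem \cite[Section~3.8]{Sta12}, $\mu(\lambda,\nu)$ is the sum of $(-1)^\ell$ over all these chains.

A \emph{matching} on a simplicial complex is a set of disjoint pairs of faces $(c,c^+)$, where $c^+$ is $c$ with one vertex added. The empty face may be used. A \emph{cycle} is a cyclic sequence of at least two distinct pairs $(c_i,c_i^+)$ with $c_{i+1}\subset c_i^+$ for all $i$, and a matching is \emph{acyclic} if it has no cycle. We need the following case of the main theorem of discrete Morse theory.

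\begin{prop}[{Forman \cite{For98}, see \cite[Chapter~11]{Koz08}}]\label{prop:forman}
Suppose a finite simplicial complex has an acyclic matching in which the empty face is matched and exactly $m$ faces are unmatched, all of dimension $q$. Then the complex is homotopy equivalent to a wedge of $m$ spheres of dimension $q$. In particular, it is contractible if $m=0$.
\end{prop}

\section{The Main Result}\label{sec:main}
We begin by expressing $\mu$ in terms of routes. Equation~\eqref{eq:twoterm} below writes $\mu$ as the M\"obius function of a product of chains, plus a correction to which only certain fibres contribute. Smith \cite{Smi17} used a two term formula of this kind for the permutation pattern poset, and the general fibre formula is due to Walker \cite{Wal81}. The case that we need has a short direct proof.

\begin{lem}\label{lem:routes}
For any $\lambda\le\nu$ in $\mathcal P_n$,
$$\mu(\lambda,\nu)=\sum_R(-1)^{\operatorname{length}(R)},$$
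where the sum is over all routes $R$ from $\lambda$ to $\nu$.
\end{lem}
\begin{proof}
Let $B(\lambda,\gamma)$ be $(-1)^{\operatorname{rank}[\lambda,\gamma]}$ if $\gamma\in Q(\lambda)$, and $0$ otherwise. For $\tau\ge\lambda$ put $A(\lambda,\tau)=\sum_{\gamma\le\tau}B(\lambda,\gamma)$. The fibre $\{\gamma\in Q(\lambda):\gamma\le\tau\}$ is a nonempty order ideal of $Q(\lambda)$. Hence $A(\lambda,\tau)$ is $1$ if the fibre is $\{\lambda\}$, is $-1$ if it is $\{\lambda,a(\lambda),b(\lambda)\}$, and is $0$ otherwise. Moreover,
$$\sum_{\lambda\le\tau\le\nu}A(\lambda,\tau)\mu(\tau,\nu)=\sum_{\gamma}B(\lambda,\gamma)\sum_{\gamma\le\tau\le\nu}\mu(\tau,\nu)=B(\lambda,\nu).$$
Therefore,
\begin{equation}\label{eq:twoterm}
\mu(\lambda,\nu)=B(\lambda,\nu)-\sum_{\lambda<\tau\le\nu}A(\lambda,\tau)\mu(\tau,\nu),
\end{equation}
where $-A(\lambda,\tau)$ is $-1$ for a free step, $1$ for a split step and $0$ for any other pair. Iterating Equation~\eqref{eq:twoterm} gives the result.
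\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:weight}
If $\alpha<\beta$ is a step then $\Phi(\beta)\le\Phi(\alpha)$, with equality if and only if $\beta$ is obtained from $\alpha$ by a move. Every move is a split step.
\end{lem}
\begin{proof}
A move at $x$ preserves the weight. It has an embedding with nontrivial blocks $\{1,3\},\{x,2\},\{x+1,2\}$ and another with nontrivial blocks $\{2,2\},\{x,3\},\{x+1,1\}$, so $a(\alpha)\le\beta$ and $b(\alpha)\le\beta$. The partition $\beta$ has one part fewer than $ab(\alpha)$, and is obtained from it by replacing $4,x,x+1$ with $x+2,x+3$. This is not a single merge, so $ab(\alpha)\not\le\beta$ and the move is a split step.

Now let $\alpha<\beta$ be any step. No embedding of $\alpha$ in $\beta$ uses both $a$ and $b$. Moreover, there is an embedding $\eta$ that does not use $a$ and an embedding $\psi$ that does not use $b$. For a free step any embedding serves as both, and for a split step we take $\eta$ to use $b$ and $\psi$ to use $a$. Put $r_j=m_j(\alpha)-m_j(\beta)$ for $j=1,2,3$, and $s=m_4(\beta)-m_4(\alpha)$. Then
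$$\Phi(\alpha)-\Phi(\beta)=\big(r_1-s,\ r_3-s,\ g(\alpha)-g(\beta),\ r_2-2s\big).$$
We show that each coordinate is nonnegative if the earlier ones are zero.

\emph{The first coordinate.} The number of $1$'s merged in $\eta$ is $r_1$. There are at least $s$ nontrivial blocks of $\eta$ with sum $4$. None of them is $\{2,2\}$, so each contains a $1$. Thus $r_1\ge s$.

\emph{The second coordinate.} Suppose $r_1=s$, so $s\ge0$. Equality above means that $\eta$ has exactly $s$ nontrivial blocks with sum $4$, that these all equal $\{1,3\}$, and that $\eta$ merges no $4$ and no other $1$. A nontrivial block with sum $2$ or $3$ would contain a $1$, so there is no such block. Hence $r_2$ and $r_3$ are the numbers of $2$'s and $3$'s merged in $\eta$, and $r_3\ge s$.

\emph{The third coordinate.} Suppose also that $r_3=s$. Then every nontrivial block of $\eta$, other than the blocks $\{1,3\}$, consists of large parts and at most one $2$. So every block with a large sum contains a large part, which gives $g(\beta)\le g(\alpha)$.

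\emph{The fourth coordinate.} Suppose also that $g(\beta)=g(\alpha)$. Then the nontrivial blocks of $\eta$ are $s$ copies of $\{1,3\}$ and the blocks $\{x,2\}$, where $x$ runs through a multiset $S$ of $r_2$ large parts. If $s=0$ then $r_2>0$ because $\alpha\ne\beta$, so the fourth coordinate is positive. Assume therefore that $s\ge1$. No two elements of $S$ differ by $2$, since replacing $\{x,2\},\{x+2,2\}$ with $\{x+2\},\{x,2,2\}$ would give an embedding that uses both $a$ and $b$.

We claim that two elements of $S$ differ by $1$. Suppose not, so that distinct values in $S$ differ by at least $3$. Call an integer $t\ge6$ \emph{balanced} if $\alpha$ and $\beta$ have the same number of parts of size at least $t$. From $\eta$ we see that $t$ is balanced unless $t\in\{x+1,x+2\}$ for some $x\in S$. So among any three consecutive integers that are at least $6$, one is balanced.

Now consider $\psi$, and call a large part of $\alpha$ \emph{heavy} if the other parts of its block in $\psi$ sum to at least $3$. Suppose there is a heavy part, let $x$ be a largest one and choose a balanced $t\in\{x+1,x+2,x+3\}$. The parts of $\alpha$ of size at least $t$ are not heavy, so each is the only large part in its block. The block of $x$ is a further block with sum at least $t$, which contradicts $t$ being balanced. Hence no part is heavy. The large parts of $\alpha$ therefore lie in distinct blocks of $\psi$, none of which contains a $3$. Since $g(\beta)=g(\alpha)$, these are all the blocks with a large sum. So a merged $3$ could only lie in a block $\{1,3\}$, and $\psi$ has no such block. Thus $\psi$ merges no $3$, which gives $r_3\le0$. This contradicts $r_3=s\ge1$ and proves the claim.

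So $S$ contains $x$ and $x+1$ for some $x$, and we can replace the blocks $\{1,3\},\{x,2\},\{x+1,2\}$ of $\eta$ with $\{2,2\},\{x,3\},\{x+1,1\}$. If $s\ge2$ the new embedding uses both $a$ and $b$, so $s=1$. Therefore $r_2=|S|\ge2=2s$. If equality holds then $S=\{x,x+1\}$, and $\beta$ is obtained from $\alpha$ by a move at $x$.
\end{proof}

Let $T(\lambda,\nu)$ be the number of sequences of moves that start at $\lambda$ and end at a partition $\tau$ with $ab(\tau)=\nu$.

\begin{prop}\label{prop:extremal}
Let $\lambda<\nu$ and suppose $\Phi(\nu)=\Phi(\lambda)+\delta$. Then the routes from $\lambda$ to $\nu$ are exactly the sequences counted by $T(\lambda,\nu)$, and
$$\mu(\lambda,\nu)=T(\lambda,\nu).$$
\end{prop}
\begin{proof}
For a route $\tau_0<\dots<\tau_k$, Equation~\eqref{eq:square} and Lemma~\ref{lem:weight} give
$$\Phi(\nu)\le\Phi(\tau_k)+\delta\le\dots\le\Phi(\tau_0)+\delta=\Phi(\nu).$$
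So equality holds throughout, which means that $\nu=ab(\tau_k)$ and every step is a move. Conversely, any such sequence of $k$ moves is a route of length $2k+2$. This length is even, so the formula follows from Lemma~\ref{lem:routes}.
\end{proof}

We now choose intervals in which the moves can be made in many different orders. For a partition $\kappa$, let $f^\kappa$ be the number of standard Young tableaux of shape $\kappa$, that is, the number of ways to build $\kappa$ from the empty partition by adding one box at a time.

\begin{thm}\label{thm:tableaux}
Let $\kappa=(\kappa_1,\dots,\kappa_d)$ be a partition of $N\ge1$, and let $n=8N+11d+8+j$ with $j\ge0$. Define $\lambda_\kappa,\nu_\kappa\in\mathcal P_n$ by
\begin{align*}
\lambda_\kappa&=6^d\,5^d\,3^{N+1}\,2^{2N+2}\,1^{N+1+j},\\
\nu_\kappa&=(2\kappa_1+6)(2\kappa_1+5)\cdots(2\kappa_d+6)(2\kappa_d+5)\,4^{N+2}\,1^j.
\end{align*}
Then $[\lambda_\kappa,\nu_\kappa]$ is an interval of rank $3N+2$ and
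$$\mu(\lambda_\kappa,\nu_\kappa)=T(\lambda_\kappa,\nu_\kappa)=f^\kappa.$$
\end{thm}
\begin{proof}
Both partitions have sum $n$, and $\lambda_\kappa$ has $3N+2$ more parts than $\nu_\kappa$. Their weights are
\begin{align*}
\Phi(\lambda_\kappa)&=(N+1+j,\ N+1,\ 2d,\ 2N+2),\\
\Phi(\nu_\kappa)&=(N+2+j,\ N+2,\ 2d,\ 2N+4),
\end{align*}
which differ by $\delta$. By Proposition~\ref{prop:extremal} it is enough to show that $T(\lambda_\kappa,\nu_\kappa)=f^\kappa$, since this also implies $\lambda_\kappa<\nu_\kappa$.

Associate with a partition the polynomial $\sum z^x$, summed over its large parts $x$ with multiplicity. A move at $x$ adds $z^x(1+z)(z^2-1)$ to this polynomial, and applying $ab$ leaves it unchanged. So if a sequence counted by $T(\lambda_\kappa,\nu_\kappa)$ consists of moves at $x_1,\dots,x_k$, then
$$z^{x_1}+\dots+z^{x_k}=\sum_{i=1}^d\frac{z^5(1+z)(z^{2\kappa_i}-1)}{(1+z)(z^2-1)}=\sum_{i=1}^d\sum_{c=0}^{\kappa_i-1}z^{2c+5}.$$
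Thus $k=N$ and every move is at an odd integer.

By induction, the large parts at each stage are $2\rho_i+5$ and $2\rho_i+6$, for $1\le i\le d$, where $\rho_1\ge\dots\ge\rho_d\ge0$ is a uniquely determined partition. A move at $2c+5$ requires some $\rho_i$ to equal $c$, and it changes one such entry to $c+1$. So the sequence builds $\kappa$ from the empty partition one box at a time, and different sequences do so in different ways. Conversely, each way of building $\kappa$ gives such a sequence, because $\lambda_\kappa$ contains $N+1$ disjoint copies of the multiset $\{1,2,2,3\}$, one for each move and one for the final application of $ab$.
\end{proof}

\begin{ex}\label{ex:27}
For $\kappa=(1)$ and $j=0$ we get the rank $5$ interval $[6533222211,87444]$ of $\mathcal P_{27}$. Its only route consists of the move of Example~\ref{ex:ziegler}, which leads to $8743221$, followed by $ab$. So its M\"obius function is $1$.
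\end{ex}

This gives the order of growth of the M\"obius function.

\begin{thm}\label{thm:growth}
There is a constant $C$ such that, for all $n\ge1$,
$$C^{-n}\,n^{n/16}\le M(n)\le C^n\,n^{n/2}.$$
\end{thm}
\begin{proof}
Since $M(n)\ge1$ we may assume that $n\ge27$. For the lower bound let $d$ be the largest integer with $8d^2+11d+8\le n$, so $d=\sqrt{n/8}+O(1)$, and let $\kappa$ be the $d\times d$ square. Every hook of $\kappa$ has length less than $2d$. By Theorem~\ref{thm:tableaux} and the hook length formula \cite{FRT54},
$$M(n)\ge f^\kappa\ge\frac{(d^2)!}{(2d)^{d^2}}\ge\Big(\frac d{2e}\Big)^{d^2}=\exp\Big(\frac n{16}\log n-O(n)\Big).$$

For the upper bound, note that every chain is contained in a maximal chain of $\mathcal P_n$, which has $n$ elements. So by Hall's theorem $M(n)$ is at most $2^n$ times the number of maximal chains. The required bound on this number is due to Erd\H os, Guy and Moon \cite{EGM75}, and we include a proof.

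Along a maximal chain let $s_1,\dots,s_{n-1}$ be the smaller of the two parts in each merge. If a part $m$ is assembled from $1$'s, then the product of the smaller parts in the merges used is at most $2^{m-1}/m$. This holds by induction, since for $m=p+q$ with $p\le q$ we have
$$p\cdot\frac{2^{p-1}}p\cdot\frac{2^{q-1}}q\le\frac{2^{m-1}}m.$$
Hence $s_1\cdots s_{n-1}\le2^n$. The number of sequences of positive integers satisfying this is at most
$$\sum_{s_1,\dots,s_{n-1}\ge1}\frac{4^n}{(s_1\cdots s_{n-1})^2}\le8^n.$$
A partition of $n$ has at most $\sqrt{2n}$ distinct parts, which bounds the number of choices for the other part in each merge. So there are at most $8^n(2n)^{n/2}$ maximal chains.
\end{proof}

\subsection{Homotopy Type}\label{sec:homotopy}
Lemma~\ref{lem:routes} has a topological refinement, in which the routes are the cells of a complex. Our matching reads a chain from the bottom up, as do the lexicographic constructions of Anick \cite{Ani86} and of Babson and Hersh \cite{BH05}.

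\begin{lem}\label{lem:matching}
For $\lambda<\nu$ there is an acyclic matching on $\Delta(\lambda,\nu)$ whose unmatched chains are in length preserving bijection with the routes from $\lambda$ to $\nu$.
\end{lem}
\begin{proof}
We read a chain by passing through certain of its elements, called \emph{bases}, the first of which is $\lambda$. At a base $x$ we stop if $x=\nu$ or $b(x)=\nu$. Otherwise let $y$ be the least element of the chain above $x$ other than $b(x)$. Note that $b(x)$ covers $x$, so if it is in the chain then it lies between $x$ and $y$. Exactly one of the following cases holds.
\begin{enumerate}
\item $a(x)\not\le y$ and $b(x)\not\le y$. Then $x<y$ is a free step, and $y$ is the next base.
\item $a(x)\not\le y$ and $b(x)\le y$. We stop, with \emph{pivot} $b(x)$.
\item $b(x)$ is in the chain, $a(x)\le y$ and $ab(x)\not\le y$. Then $x<y$ is a split step, and $y$ is the next base.
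\item $b(x)$ is in the chain and $ab(x)\le y$. We stop, with pivot $ab(x)$.
\item $b(x)$ is not in the chain and $a(x)\le y$. We stop, with pivot $a(x)$.
\end{enumerate}
If we stop with a pivot other than $\nu$, we match the chain with the one obtained by inserting the pivot if it is absent, and deleting it if it is present. The new chain has the same bases and is in the same case at each of them, so this defines a matching.

The bases of an unmatched chain form a route, since the last base $x$ satisfies $\nu\in Q(x)$. Conversely, a route arises from exactly one unmatched chain. This chain consists of $\nu$, the elements $\tau_i$, the element $b(\tau_i)$ for each split step $\tau_i<\tau_{i+1}$, and the element $b(\tau_k)$ if $\nu=ab(\tau_k)$. Its length is the length of the route.

Suppose that the matching has a cycle $(c_i,c_i^+)$. Let $x$ be the greatest element such that all chains in the cycle agree up to $x$ and have $x$ as a base. Since these chains are matched, each is in one of the five cases at $x$, and $c_i$ and $c_i^+$ are in the same case. Deleting an element above $x$ either removes $b(x)$, or increases $y$, or affects neither, and none of these changes lowers the number of the case. So all chains in the cycle are in the same case at $x$.

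In cases 2, 4 and 5 the chains all have the same pivot, which lies in each $c_i^+$ and in no $c_i$. This forces $c_{i+1}=c_i$, a contradiction. In cases 1 and 3 the element $y$ is the same for $c_i$ and $c_i^+$ and cannot decrease on passing to $c_{i+1}$, so it is constant around the cycle. Then all the chains agree up to the next base $y$, contrary to the choice of $x$.
\end{proof}

\begin{thm}\label{thm:wedge}
For every partition $\kappa$ of $N\ge1$, the $3N$-dimensional complex $\Delta(\lambda_\kappa,\nu_\kappa)$ is homotopy equivalent to a wedge of $f^\kappa$ spheres of dimension $2N$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:extremal} and the proof of Theorem~\ref{thm:tableaux}, there are $f^\kappa$ routes from $\lambda_\kappa$ to $\nu_\kappa$, each of length $2N+2$. So the matching of Lemma~\ref{lem:matching} has $f^\kappa$ unmatched faces, all of dimension $2N$, and Proposition~\ref{prop:forman} applies.
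\end{proof}

The sum of the Betti numbers of an interval is at most its number of chains. So the bounds of Theorem~\ref{thm:growth} also hold for the largest Betti number of an interval of $\mathcal P_n$, over any field.

\section{Applications}\label{sec:app}
The M\"obius function in Theorem~\ref{thm:tableaux} is always positive, while the rank has the parity of $N$. This lowers the bound of $111$ in \cite{Zie86}, and shows that the values with the wrong sign also grow superexponentially.

\begin{cor}
The M\"obius function of $\mathcal P_n$ does not alternate in sign for any $n\ge27$. Moreover, for these $n$ there are intervals of odd rank in $\mathcal P_n$ with $\mu(\lambda,\nu)\ge n^{n/16}e^{-O(n)}$.
\end{cor}
\begin{proof}
For the first statement take $\kappa=(1)$ and $j=n-27$ in Theorem~\ref{thm:tableaux}. For the second, repeat the proof of the lower bound in Theorem~\ref{thm:growth} with $d$ the largest odd integer such that $8d^2+11d+8\le n$.
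\end{proof}

We can also quantify the failure of the Cohen--Macaulay property. Let $\Delta_n$ be the complex of all chains of $\mathcal P_n$, and let $K$ be a field. The Stanley--Reisner ring $K[\Delta_n]$ has dimension $n$, and it is Cohen--Macaulay exactly when its depth is $n$.

\begin{cor}
For $n\ge27$ the depth of $K[\Delta_n]$ is at most $n-\lfloor(n-19)/8\rfloor$.
\end{cor}
\begin{proof}
By Hochster's formula, see \cite[Section~5.3]{BH93}, the depth is the least value of $|F|+i+1$ such that the link of the face $F$ has nonzero reduced homology over $K$ in dimension $i$. Put $N=\lfloor(n-19)/8\rfloor$, and take $\kappa=(N)$ and $j=n-8N-19$. Let $F$ be the union of a saturated chain from $1^n$ to $\lambda_\kappa$ and a saturated chain from $\nu_\kappa$ to $(n)$. Then $|F|=n-3N-1$ and the link of $F$ is $\Delta(\lambda_\kappa,\nu_\kappa)$. By Theorem~\ref{thm:wedge} we may take $i=2N$, so the depth is at most $n-N$.
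\end{proof}

By Theorem~\ref{thm:growth} every limit point of $\log M(n)/(n\log n)$ lies between $1/16$ and $1/2$. The upper bound ignores all cancellation between chains, so we do not expect it to be sharp.

\begin{que}
Does $\log M(n)/(n\log n)$ converge, and if so, what is its limit?
\end{que}

\end{document}
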